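# From Hamming to insertion–deletion local codes with nearly logarithmic overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block, Blocki, Grigorescu, Kulkarni and Zhu convert locally decodable and locally correctable codes for Hamming errors into binary codes for insertions and deletions. Their conversion multiplies the query complexity by $O(\log^4 n)$ and $O(\log^5 n)$ respectively, and the length by a constant. We reduce both query overheads to $O(\log n\cdot\log^{(r)}n)$, for any fixed number $r$ of iterated logarithms, and the length overhead to $1+\varepsilon$. Over polynomial-size alphabets we obtain query overhead $O(\log n/\log\log n)$. We prove that this is optimal among compilers that simulate the Hamming oracle.

## 1. Introduction

A $(q,\delta,\sigma)$ *Hamming LDC* of length $n$ has a randomized, possibly adaptive decoder with the following guarantee. Given $i$ and oracle access to a word obtained from the encoding of $x$ by at most $\delta n$ substitutions, it makes at most $q$ queries and outputs $x_i$ with probability at least $\sigma$. An *LCC* recovers the $i$th codeword symbol instead. *Insdel* LDCs and LCCs are defined in the same way, with insertions and deletions in place of substitutions.

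We write $[n]=\{0,\dots,n-1\}$, and $\log^{(r)}$ for the $r$-fold iterate of $x\mapsto\max(1,\log_2x)$.

### Previous results

Ostrovsky and Paskin-Cherniavsky [2] compiled Hamming LDCs into insdel LDCs with polylogarithmic query overhead, losing constant factors in rate and error tolerance. Block et al. [1] proved the bounds $O(\log^4n)$ for LDCs and $O(\log^5n)$ for LCCs. To my knowledge these remain the best stated bounds for general codes. Blocki and Zhang [3] obtain constant amortized overhead, but only for Hamming decoders that query long consecutive intervals.

On the negative side, binary insdel LDCs of polynomial length for $k$-bit messages need $\Omega(\log k/\log\log k)$ queries [4]. Constant-query insdel LDCs do not exist at any length [5].

### New results

**Theorem 1 (binary codes).** Fix $r\ge1$ and $\varepsilon\in(0,1)$. There is $\eta>0$ such that every $(q,\delta,\sigma)$ Hamming LDC or LCC of length $n$ over $\Sigma\subseteq\{0,1\}^b$ can be compiled into a binary $(q',\eta\delta,\sigma-\exp(-\delta n/12))$ insdel LDC or LCC, respectively. Its length is at most $(1+\varepsilon)nb+O(1)$, and
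$$q'=O\Big(q\,\big(\log n\cdot\log^{(r)}n+b\big)\log(2/\delta)\Big).$$
The constants depend only on $r$ and $\varepsilon$. The compiler runs in polynomial time, and each Hamming query is simulated in time $\mathrm{poly}(\log n,b,\log(2/\delta))$. For $b=1$, the compiler only inserts fixed bits at fixed places.

This has two immediate consequences, both for a constant fraction of errors.

- For every $\alpha>0$, Reed–Muller codes give binary insdel LDCs and LCCs of polynomial length with $O(\log^{2+\alpha}k)$ queries. The compiler of [1] gives exponents $5+\alpha$ and $6+\alpha$.
- The codes of [6] give binary insdel LDCs and LCCs of rate $1-\varepsilon$ with $\exp(O(\sqrt{\log k\log\log k}))$ queries.

**Theorem 2 (large alphabets).** There is an absolute constant $\eta>0$ such that attaching to each symbol its index turns any $(q,\delta,\sigma)$ Hamming LDC or LCC over $\Sigma$ into a $(q',\eta\delta,\sigma-\exp(-\delta n/12))$ insdel LDC or LCC over $[n]\times\Sigma$, with
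$$q'=O\Big(q\,\frac{\log n}{\log\log n}\log(2/\delta)\Big).$$

These compilers, like those of [1,2], simulate access to the Hamming codeword without using its structure. To formalize this, define a *$q$-fold simulator of tolerance $\eta$* to be a map $\mathcal E:\{0,1\}^n\to\Gamma^N$ together with a randomized adaptive algorithm. The algorithm receives independent uniform indices $i_1,\dots,i_q\in[n]$ and oracle access to any word obtained from any $\mathcal E(y)$ by at most $\eta N$ deletions. It must guess $y_{i_1},\dots,y_{i_q}$, getting at least $3q/4$ right in expectation.

**Theorem 3 (lower bound).** Fix $\eta\in(0,1)$. If $q$, $\log N$ and $\log|\Gamma|$ are at most $(\log n)^{O(1)}$, every $q$-fold simulator of tolerance $\eta$ makes $\Omega(q\log n/\log\log n)$ queries.

Thus, for constant $\delta$, Theorem 2 is optimal among simulating compilers, and Theorem 1 is optimal up to a factor $O(\log\log n\cdot\log^{(r)}n)$. I do not close this last gap.

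### Method and credit

We replace binary search by interpolation search. Near most positions, an edit alignment is almost affine at almost every scale, so one interpolation step usually gains $\Omega(\log\log n)$ bits of accuracy. A step needs only $O(\log\log n)$ bits of information about the address of the probed position. We fetch these recursively from a block of polylogarithmic length. Proofs of proximity prevent a corrupted block from claiming inconsistent addresses at different scales.

Several ideas come from earlier work:

- Locally good positions are used in [1].
- Measuring flatness by excess length comes from Jones's travelling salesman theorem [11].
- Backtracking in noisy search is from [10].
- Our use of proofs of proximity follows the relaxed LDCs of [9], and our grouping of table entries follows [12].
- Inserting fixed bits to obtain high-rate insdel codes appears in [13].
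- The lower bound adapts the multiscale deletion method of [4].

## 2. Tools

We use four known facts. $\mathrm{ED}$ denotes insertion–deletion distance.

**(F1) Synchronization strings [7].** Over a fixed alphabet, one can construct in polynomial time a string of any given length in which any two adjacent substrings of equal length $t\ge1$ have edit distance greater than $t$.

**(F2) Insdel codes [8].** For every $\varepsilon>0$ there is $\gamma>0$ such that, for every $b$, some code $\mathrm{Enc}:\{0,1\}^b\to\{0,1\}^{b'}$ with $b'\le(1+\varepsilon)b$ corrects $\gamma b'$ edits, with polynomial-time encoding and decoding. For bounded $b$ we take the identity, with $\gamma<1/b$.

**(F3) Reed–Muller codes.** Let $\mathbb K$ be the field of characteristic two with $3\Delta<|\mathbb K|\le6\Delta$. Polynomials of degree at most $\Delta$ in $d$ variables form a systematic code of dimension $\binom{d+\Delta}{d}$ and length $|\mathbb K|^d$. Any symbol can be recovered from $|\mathbb K|-1$ individually uniform reads along a random line, provided fewer than a third of them are wrong. By Markov's inequality, the failure probability is at most three times the error probability of a uniform read. We encode longer words coordinatewise, as vectors over $\mathbb K$.

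**(F4) Proofs of proximity [9].** Fix $\rho,\theta'>0$. From a Boolean circuit one can construct in polynomial time a nonadaptive verifier that uses a logarithmic-length random seed and reads $O(1)$ bits of an input $y$ and a proof. If $y$ satisfies the circuit, a polynomial-time computable proof is always accepted. If $y$ has relative Hamming distance at least $\rho$ from every satisfying input, every proof is accepted with probability at most $\theta'$.

In (F4) we may assume that each query to $y$ is uniform. To arrange this, put a copy of $y$ in the proof, verify the copy with parameter $\rho/2$, and compare it with $y$ at $O(1)$ uniform positions.

### Alignments

We truncate or pad a received word to the transmitted length. This at most doubles the edit distance.

An *alignment* of two strings $X,X'$ of length $n$ is a strictly increasing partial map $\psi:[n]\to[n]$ with $X'_{\psi(a)}=X_a$. Its *cost* $E$ is the total number of unmatched positions on both sides.

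Extend both strings to $\mathbb Z$ by the same known symbols, and match each $a\notin[n]$ to itself. For unmatched $a$, let $\psi(a)$ be the image of the next matched position. Put
$$e(a)=|\psi(a+1)-\psi(a)-1|.$$
This equals $1$ if $a$ is unmatched. Otherwise it counts the unmatched received positions immediately after $\psi(a)$. Hence $\sum_ae(a)=E$. All intervals below are intervals of integers, and $e(I)=\sum_{a\in I}e(a)$.

**Window bound.** If $a\in I$ and $I'=I+\psi(a)-a$, then $\psi$ restricts to an alignment of $X_I$ with $X'_{I'}$ of cost at most $6e(I)$. Indeed, $\psi(I)$ lies within distance $e(I)$ of $I'$. So at most $2e(I)$ matched positions land outside $I'$, and at most $e(I)$ positions of $I$ are unmatched.

**Maximal inequality.** If a measure $m$ on $\mathbb Z$ has mass at most $E$, then at most $2E/\theta$ points lie in some interval $I$ with $m(I)>\theta|I|$. This holds because every finite family of intervals has a subfamily with the same union that covers no point more than twice.

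### Locators

A *$(Q,C)$-locator* of length $n$ is a string $S\in\Gamma^n$ with a randomized $Q$-query algorithm satisfying the following. Let $\psi$ be any alignment, of cost $E$, of $S$ with any $S'$. Then for all but $CE$ indices $j\in[n]$, the index $j$ is matched and the algorithm, given $j$ and oracle access to $S'$, outputs $\psi(j)$ with probability at least $2/3$.

Our main construction is the following.

**Theorem 4.** For each fixed $r$, there are $(O(\log n\cdot\log^{(r)}n),O(1))$-locators of every length $n$ over a fixed alphabet.

We first prove two elementary lemmas.

**Lemma 5 (reading words).** Suppose $X$ begins with $\mathrm{Enc}(z_0)\cdots\mathrm{Enc}(z_{M-1})$, and $\psi$ aligns $X$ with $X'$ at cost at most $E$. Suppose a $Q$-query procedure finds $\psi(a)$ with probability at least $2/3$ for all but $CE$ positions $a$. Then for $0<\zeta\le1/2$, using $O((Q+b)\log(1/\zeta))$ queries, one can recover $z_i$ with probability at least $1-\zeta$ for all but $(6/\gamma+10C)E/b'$ indices $i$.

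*Proof.* Let $I_i$ be the interval holding $\mathrm{Enc}(z_i)$. Discard $i$ if $6e(I_i)>\gamma b'$, or if more than a tenth of the positions in $I_i$ are exceptional for the procedure. This discards at most the stated number of indices.

Amplify the procedure to success probability $0.9$. Choose $a\in I_i$ uniformly, find $\psi(a)$, and decode $X'$ on $I_i+\psi(a)-a$. By the window bound, this gives $z_i$ with probability at least $0.81$. Repeat and take the plurality. ∎

**Lemma 6 (clock).** For every $w$ there is a $w$-periodic string $U$ over a fixed alphabet and a deterministic procedure $\mathrm{Clock}(p)$ that reads the received positions $[p,p+w)$. Under any alignment of cost $E$, we have $\mathrm{Clock}(\psi(a))=a\bmod w$ for all but $24E$ matched $a$.

*Proof.* The string has three tracks: the periodic repetition of a length-$w$ string from (F1), its shift by $\lfloor w/2\rfloor$, and $a\mapsto\lfloor4(a\bmod w)/w\rfloor$.

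For distinct residues $x,y$, we claim that some $1\le t\le w$ satisfies
$$\mathrm{ED}(U_{[x,x+t)},U_{[y,y+t)})>t.$$
If their cyclic distance exceeds $w/4$, take $t=1$ and use the third track. Otherwise let $t$ be their cyclic distance. The two windows are then adjacent modulo $w$, and their union lies within one period of one of the first two tracks, so (F1) applies.

Consequently at most one residue $x$ satisfies $\mathrm{ED}(U'_{[p,p+t)},U_{[x,x+t)})\le t/2$ for all $t\le w$. Output it, or output $0$ if there is none. By the window bound, this is correct at $p=\psi(a)$ whenever $e([a,a+t))\le t/12$ for all $t$. The maximal inequality finishes the proof. ∎

## 3. Interpolation search with corrupted addresses

In Sections 3 and 4, $n$ exceeds a sufficiently large absolute constant. Set
$$L=\lceil\log n\rceil,\qquad \ell=\lceil\log L\rceil,\qquad B=\ell^4,\qquad\theta=10^{-4}.$$
Let $F$ be the power of two in $(L^{1/5}/2,L^{1/5}]$, and let $D=\lceil\log_Fn\rceil=\Theta(L/\ell)$. We may assume $F\ge128$ and $F^4\le D/B^2$. A *level* is an integer $0\le s\le D$, and its radius is $R_s=F^{s+2}$.

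Let $\psi$ be an alignment of cost at most $E$. Suppose we have two kinds of *probes*, fast and slow. A probe takes a received position $p$, a level $s$ and a target $j$. Using fresh randomness, it returns an integer or $\bot$. We assume two properties.

**(P1)** Each $p$ has a probability measure $\nu_p$ on $\mathbb Z$, equal to the point mass at $a$ if $p$ is matched to $a$. For both kinds of probe, all $s,j$, and all $J\subseteq\mathbb Z$,
$$\Pr[\text{output}\in J]\le\theta+\nu_p\big(J+[0,F^s)\big).$$

**(P2)** If $a$ is matched and $|a-j|\le F^{s+4}$, a slow probe at $(\psi(a),s,j)$ returns a value in $(a-F^s,a]$ with probability at least $1-\theta$. So does a fast probe, unless $(a,s)$ belongs to a fixed set of at most $ED/B^2$ *exceptional pairs*.

It is essential in (P1) that $\nu_p$ does not depend on $s$ or $j$. For $p\notin[n]$, probes simply return $p$.

**Lemma 7 (search).** There is an algorithm using $O(D)$ fast probes and $O(D/\ell^2)$ slow probes such that, for all but $O(E)$ targets $j\in[n]$, the target is matched and the output is $\psi(j)$ with probability at least $2/3$.

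*Proof.*

**Step 1: good targets.** Let $\nu^*=\sum_{p\text{ unmatched}}\nu_p$, a measure of mass at most $E$. After discarding $O(E)$ targets by the maximal inequality, we have
$$e(I)\le\theta|I|\quad\text{and}\quad\nu^*(I)\le\theta|I|\qquad\text{for every interval }I\ni j.\tag{1}$$
In particular $j$ is matched. Write $p^*=\psi(j)$. For all $a$,
$$|\psi(a)-p^*-(a-j)|\le2\theta|a-j|.\tag{2}$$
For an integer $R\ge1$, the interval $[p^*-R,p^*+R]$ lies between $\psi(j-2R)$ and $\psi(j+2R)$. Applying (1) to $[j-2R,j+2R)$ shows that
$$[p^*-R,p^*+R]\text{ contains at most }4\theta R\text{ unmatched positions}.\tag{3}$$

**Step 2: almost all levels are easy.** Let $P(a)=(a,\psi(a))\in\mathbb R^2$. For an integer $W\ge1$, define, using the Euclidean norm,
$$\Phi(W)=\frac1W\sum_{a\in\mathbb Z}\big(\|P(a+W)-P(a)\|-\sqrt2\,W\big).$$
Only finitely many terms are nonzero, and $\Phi(1)\le E$. Also $\Phi(W)\ge0$, because each residue class modulo $W$ traces a polygon between two distant points of the diagonal.

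For $V\mid W$, define
$$x_{V,W}(a)=\sum_{k=0}^{W/V-1}\|P(a+(k+1)V)-P(a+kV)\|-\|P(a+W)-P(a)\|\ \ge0.$$
Summing over $a$ gives $\sum_ax_{V,W}(a)/W=\Phi(V)-\Phi(W)$. In particular $\Phi(V)\ge\Phi(W)$.

At level $s$, take $V=F^s$ and $W=32R_s$, and put $\beta_s(j)=x_{V,W}(j-16R_s)/W$. Since $W\mid F^{s+3}$,
$$\sum_j\sum_s\beta_s(j)\le\sum_s\big(\Phi(F^s)-\Phi(F^{s+3})\big)\le3E.$$
Call $s$ *rough* if $\beta_s(j)>F^{-4}$. All but $3E$ targets have at most $F^4$ rough levels.

Suppose $s$ is not rough. Let $\lambda$ be the affine function that agrees with $\psi$ at $j\pm16R_s$. We claim that
$$|\psi(a)-\lambda(a)|\le60F^s\qquad\text{whenever }|a-j|\le16R_s.\tag{4}$$
By (2), the chord joining $P(j-16R_s)$ and $P(j+16R_s)$ has slope within $2\theta$ of $1$ and length $d\le2W$. For each grid point $P(j-16R_s+kV)$, the sum of its distances to the chord's endpoints is at most $d+W/F^4$. It therefore lies in an ellipse with semiminor axis
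$$\tfrac12\sqrt{(d+W/F^4)^2-d^2}\le1.2\,W/F^2.$$
Its vertical distance from the chord is thus at most $1.8W/F^2<58V$. Monotonicity of $\psi$ between grid points gives (4).

Call $s$ *blocked* if more than $\theta R_s$ exceptional pairs $(a,s)$ satisfy $|a-j|\le16R_s$. Summed over all $j$, the number of blocked levels is at most $33ED/(\theta B^2)$. So all but $33E/\theta$ targets have at most $D/B^2$ blocked levels.

A level is *easy* if it is neither rough nor blocked. From now on, fix a target that satisfies (1) and has at most $2D/B^2$ levels that are not easy.

**Step 3: three operations.** Let $c$ be an integer and let $R\le8R_D$ be a power of two. Let $s$ be the largest level with $R_s\le R$, or $0$ if there is none. Then $F^s-1\le R/F^2$ and $3R\le F^{s+4}$.

Choose $p\in[c-R,c+R]$ uniformly and probe $(p,s,j)$, obtaining $\hat a$.

- $\mathrm{Test}(c,R)$ accepts if $\hat a\ne\bot$ and $|\hat a-j|\le3R$.
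- $\mathrm{Halve}(c,R)$ returns $p+j-\hat a$, or $c$ if $\hat a=\bot$.

Call $c$ *near* if $|c-p^*|\le R$, and *far* if $|c-p^*|>6R$.

Suppose $c$ is near. By (3), $p$ is unmatched with probability at most $4\theta$. Otherwise $p$ is matched to some $a$, and $|a-j|\le2.1R$ by (2). So with slow probes, with probability at least $1-5\theta$, Test accepts and Halve returns a point within $4.2\theta R+R/F^2\le R/2$ of $p^*$. If $R=R_s$ and $s$ is easy, a fast Test accepts with probability at least $1-6\theta$.

Suppose $c$ is far. If $p$ is matched to $a$, then $|a-j|>4R$ by (2). By (P1) and (1), either kind of Test accepts with probability at most
$$\theta+\frac{\nu^*([j-4R,j+4R))}{2R+1}\le5\theta.$$

Taking majorities or medians of $O(\ell)$ slow trials gives *reliable* versions of Test and Halve. Each violates the above guarantees with probability at most $L^{-2}$.

The third operation, $\mathrm{Jump}(c,s)$, is defined for $s\ge1$. With $R=R_s$, choose uniformly
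$$p_1\in[c-8R,c-7R),\qquad p_2\in(c+7R,c+8R].$$
Fast probes at level $s$ give $\hat a_1$ and $\hat a_2$. If $\hat a_1<j<\hat a_2$, write $j=t\hat a_1+(1-t)\hat a_2$ and return $\lfloor tp_1+(1-t)p_2\rfloor$. Otherwise return $c$.

Suppose $s$ is easy and $c$ is not far. Then $p_1<p^*<p_2$ and $R<|p_i-p^*|\le14R$. By (3) and (P2), except with probability $2(56\theta+\theta+\theta)=116\theta$, each $p_i$ is matched to some $a_i$ and $\hat a_i\in(a_i-F^s,a_i]$.

In that event (2) gives $R/2<|a_i-j|\le16R$, so $\hat a_1<j<\hat a_2$. By (4), $|p_i-\lambda(\hat a_i)|\le62F^s$. Hence the output is within $63F^s$ of $\lambda(j)$, and within $123F^s\le R_{s-1}$ of $p^*$.

**Step 4: the algorithm.** Start with $(c,s)=(j,D)$, so that $|c-p^*|\le R_s$. While $s>B$, perform the following round.

1. Start a stack with root $c$ at depth $0$. An entry at depth $k$ has level $s-k$. Repeat $B$ times: apply a fast Test to the top entry, at the radius of its level. If the Test accepts, push the result of a Jump from that entry. Otherwise pop the entry, unless it is the root.
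2. Choose $k\in\{1,\dots,B\}$ uniformly. If there is an entry $c_k$ at depth $k$ and a reliable $\mathrm{Test}(c_k,R_{s-k})$ accepts, replace $(c,s)$ by $(c_k,s-k)$.
3. Update $c$ by reliable Halve operations that reduce the radius from $8R_s$ to $R_{s-1}$. Decrease $s$ by one.

Abort if more than $100D/B$ rounds are needed. Once $s\le B$, apply reliable Halve at radii $R_s,R_s/2,\dots,1$ and output the result.

A round uses $O(B)$ fast probes and $O(\ell^2)$ slow probes. The final stage uses $O(B\ell^2)$ slow probes. This gives the stated costs.

**Step 5: correctness.** There are $O(L)$ reliable operations, so with probability $1-o(1)$ none errs. In that case $|c-p^*|\le R_s$ at the start of every round, and the output is $p^*$ unless the algorithm aborts. It remains to bound the expected number of rounds, stopping the count at the first error of a reliable operation.

Call a round *clear* if the levels $s-B+1,\dots,s$ are all easy. Since $s$ strictly decreases, at most $2D/B$ rounds are not clear.

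In a clear round, call a stack step *faulty* if it rejects a near entry or pushes an entry that is not near. Here each entry is judged at its own level. By Step 3, each step is faulty with conditional probability at most $122\theta<1/20$. So with probability at least $1/2$, the number $f$ of faulty steps is at most $B/10$.

A step that does not push either is faulty itself or pops an entry created by a faulty push. There are therefore at most $f$ such steps. The final stack has depth at least $B-2f$, and at most $f$ of its entries are not near. If $f\le B/10$, it has at least $B/5$ near entries at depths greater than $B/2$.

Thus each clear round, with conditional probability at least $1/10$, lowers $s$ by more than $B/2$ or stops the count. This can happen at most $2D/B+1$ times. The expected number of rounds is at most $22D/B+10\le23D/B$. By Markov's inequality, the total failure probability is at most $0.23+o(1)<1/3$. ∎

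## 4. A code for addresses

We now encode an $L$-bit address so as to support the two kinds of probe. This section involves no insertions or deletions.

A *word oracle* assigns a distribution on words to each index in $[M]$, and each call returns a fresh sample. For a constant $\zeta$ fixed below, the oracle is *$\mu$-faithful* to a list $Z$ if, for all but $\mu M$ indices $i$, it returns $Z_i$ with probability at least $1-\zeta$. Write $\lfloor u\rfloor_s=F^s\lfloor u/F^s\rfloor$.

**Lemma 8.** For some absolute constant $\zeta>0$, there is an encoding $Z(u)$ of $u\in[2^L]$ by $M=L^{O(1)}$ words of $O(\ell)$ bits, with two algorithms $\mathrm{Fast}(s,v)$ and $\mathrm{Slow}(s,v)$. They make $O(1)$ and $O(\ell^2)$ oracle calls respectively, and satisfy the following.

(a) Every oracle determines a probability measure $\nu$ such that, for both algorithms and all $s$, $v$ and $J\subseteq\mathbb Z$,
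$$\Pr[\text{output}\in J]\le\theta+\nu(J+[0,F^s)).$$

(b) Suppose the oracle is $\mu$-faithful to $Z(u)$ with $\mu\le\zeta$. Then (a) holds with $\nu$ the point mass at $u$. If $|v-u|\le F^{s+4}$, Slow outputs $\lfloor u\rfloor_s$ with probability at least $1-\theta$. So does Fast, except at a set of $O(\mu D/B^2)$ levels that does not depend on $v$.

*Proof.*

**The table.** Let $Y$ be an explicit binary linear code for $L$-bit messages, of length $O(L)$ and relative distance at least a constant $2\rho>0$. Take a field of characteristic two with size between $L^2$ and $2L^2$. For $x$ in this field, let $h_x(k)$ be the value at $x$ of the polynomial whose coefficients are the bits of $k$. Two distinct elements of $[2^L]$ collide for at most a $1/L$ fraction of $x$.

For each $s$, $x$ and field element $\tau$, let $V_{s,x,\tau}$ be a verifier from (F4), with proximity $\rho$ and error $\theta/4$, for the set
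$$\{Y(u'):h_x(\lfloor u'\rfloor_s)=\tau\}.$$
These sets have circuits of size $L^{O(1)}$. By padding, we may assume that all the verifiers use the same seeds, read exactly $\kappa$ distinct proof bits, and make at most $\kappa$ queries to the input, each uniform. Here $\kappa$ is an absolute constant.

The table $T$ has one row for each $(s,x)$. Let $\tau=h_x(\lfloor u\rfloor_s)$, and take the honest proof for $V_{s,x,\tau}$ on $Y(u)$. The row has an entry for each seed and each $k\in[\kappa]$. That entry contains $\tau$ and the $k$th proof bit read on that seed. Pad $T$ to the next power of two and index it by a field $\mathbb F$. Then $|T|=L^{O(1)}$, and each level occupies at least a $1/(2D+2)$ fraction of $T$.

**The encoding.** The list $Z(u)$ has three parts.

1. The bits of $Y(u)$.
2. The (F3) encoding of $T$ with $\Delta=\ell^2$ and $d=\lceil\log|T|/\log\ell\rceil\le\ell$. The dimension is at least $(\Delta/d)^d\ge|T|$, and the length is $L^{O(1)}$.
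3. Fix distinct $\xi_1,\dots,\xi_t\in\mathbb F$, where $t=B^2=\ell^8$. For each $(\alpha,\beta)\in\mathbb F^2$, include the (F3) encoding of the *group* $(T[\alpha+\beta\xi_k])_{k\le t}$, with $\Delta=9$ and $d=\ell$. The dimension is at least $t$, and the length is $32^\ell=L^{O(1)}$.

Pad all words to a common length. Repeat the parts so that each occupies a third of $Z(u)$. To read a coordinate of a part, call the oracle at a uniformly random copy.

Slow reads a table entry by local decoding in part 2. Fast reads entry $i$ by choosing $k$ and $\beta$ uniformly and locally decoding the $k$th member of group $(i-\beta\xi_k,\beta)$.

**The algorithms.** Apart from how they read the table, the two algorithms are identical.

Choose $x$ uniformly, and read a uniform entry of row $(s,x)$ to obtain a claimed value $\tau$. Run $V_{s,x,\tau}$. Answer its input queries from part 1, reusing the answer if a query repeats. To answer a proof query, read a uniform entry of the row among those that, according to $V_{s,x,\tau}$, should hold that bit.

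The *candidates* are the multiples of $F^s$ in $[2^L]$ within $2F^{s+4}$ of $v$. If the verifier accepts and exactly one candidate has hash $\tau$, output that candidate. Otherwise output $\bot$.

**Proof of (a).** Sample in advance an answer for every bit of part 1, obtaining a string $\tilde y$. Let $Y(\tilde u)$ be a nearest codeword, with ties broken by a fixed rule. Let $\nu$ be the law of $\tilde u$. It depends only on the oracle.

Given $x$ and $\tau$, the answers for all proof bits can also be sampled before the verifier's seed is chosen. Every codeword other than $Y(\tilde u)$ has relative distance at least $\rho$ from $\tilde y$. So if $\tau\ne h_x(\lfloor\tilde u\rfloor_s)$, the verifier accepts with probability at most $\theta/4$.

Since $x$ is independent of $\tilde u$, the probability that a candidate other than $\lfloor\tilde u\rfloor_s$ collides with it is at most $(4F^4+1)/L\le\theta/4$. Thus, except with probability $\theta/2$, the output is $\bot$ or $\lfloor\tilde u\rfloor_s$. This proves (a), even with $\theta/2$ in place of $\theta$.

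**Proof of (b).** Call an index *bad* if the oracle errs there with probability greater than $\zeta$. Bad indices form at most a $3\mu$ fraction of each part, so a uniform read from a part errs with probability at most $4\zeta$. Hence $\Pr[\tilde u\ne u]\le4\zeta/\rho$, which is at most $\theta/2$ for small $\zeta$. This proves the point-mass assertion. By (F3), each slow table read errs with probability at most $12\zeta$.

Let $g(\alpha,\beta)$ be the fraction of bad indices among all copies of the encoding of group $(\alpha,\beta)$. Put
$$G(i)=\mathbb E_{k,\beta}\,g(i-\beta\xi_k,\beta).$$
A fast read of entry $i$ errs with probability at most $3(\zeta+G(i))$. We have $\mathbb EG=\mathbb Eg\le3\mu$ and $\mathbb Eg^2\le3\mu$.

Let $f=G-\mathbb EG$. For uniform $(\alpha,\beta)$, the points $\alpha+\beta\xi_k$ are uniform and pairwise independent. Cauchy–Schwarz therefore gives
$$\mathbb Ef^2=\mathbb E[fG]=\mathbb E_{\alpha,\beta}\Big[g(\alpha,\beta)\cdot\frac1t\sum_kf(\alpha+\beta\xi_k)\Big]\le\sqrt{3\mu}\,\sqrt{\mathbb Ef^2/t}.$$
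So $\mathbb Ef^2\le3\mu/t$. It follows that the average of $G$ over a level exceeds $4\zeta$ for at most $6(D+1)\mu/(t\zeta^2)=O(\mu D/B^2)$ levels. These are the exceptional levels.

Consider an ideal run, in which every read is correct. It outputs $\lfloor u\rfloor_s$ except with probability $\theta/4$. It makes $\kappa+1$ table reads, and all entries of level $s$ are read equally often in expectation. This is because a proof bit stored in $z$ entries is requested on exactly $z$ seeds.

Couple the real run with the ideal run until the first wrong read. For Slow, and for Fast at a nonexceptional level, the failure probability is at most
$$\theta/4+4\kappa\zeta+15(\kappa+1)\zeta.$$
This is at most $\theta$ when $\zeta$ is a sufficiently small constant. ∎

## 5. Proof of Theorem 4

**Base case.** Use the clock of period $n$. Read the whole received word and output the first $p\in[n]$ with $\mathrm{Clock}(p)=j$. This can fail only if $j$ is unmatched, its image is misread, or an unmatched or misread position claims to be $j$. By Lemma 6, this is an $(n,O(1))$-locator.

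**Recursive step.** Suppose we have $(Q(m),O(1))$-locators of every length $m$ over a fixed alphabet. We construct locators of length $n$ over a larger fixed alphabet, with a larger constant $C$ and query complexity
$$O\big(D\,(Q(m)+\ell)\big),\qquad m=L^{O(1)}.\tag{5}$$
For bounded $n$ we use the base case.

Encode each indexed word $(i,Z(u)_i)$ by (F2), using $b'=O(\ell)$ bits. Let $m=Mb'$. For each multiple $u$ of $m$ in $[n]$, the *block* $[u,u+m)$ carries three tracks:

1. the clock of period $b'$;
2. the given locator of length $m$;
3. the concatenation of $\mathrm{Enc}(i,Z(u)_i)$ over $i\in[M]$.

The new string is the restriction to $[n]$. The rest of the last block and the periodic continuation of the clock belong to the known extension.

To probe $(p,s,j)$, first compute $o_0=\mathrm{Clock}(p)$. Decode track 3 on $[p-o_0,p-o_0+b')$ to obtain an index $i\in[M]$, taking $i=0$ if decoding fails. Set $o=ib'+o_0$.

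Now treat the received window $[p-o,p-o+m)$ as a corrupted block. Lemma 5, applied to its tracks 2 and 3 with error $\zeta$, defines a word oracle. This oracle depends only on $p$ and the received word, and a call costs $O(Q(m)+\ell)$ queries. Run $\mathrm{Fast}(s,j-o)$ or $\mathrm{Slow}(s,j-o)$ on it, and add $o$ to the answer unless the answer is $\bot$.

We check (P1) and (P2), starting from an alignment of cost $E$. For all but $O(E)$ matched $a$, the computed offset at $\psi(a)$ equals $a\bmod m$. Indeed, it can be wrong only if the clock errs or the word slot $I_0\ni a$ has $6e(I_0)>\gamma b'$.

Suppose the offset is correct, and let $I=[u,u+m)$ be the block containing $a$. By the window bound and Lemma 5, the oracle is $\mu_I$-faithful to $Z(u)$, where $\mu_I=C_1e(I)/m$ for a constant $C_1$.

Unmatch every $a\in[n]$ whose offset is wrong or whose block has $\mu_I>\zeta$. The resulting alignment has cost $O(E)$. For this alignment, Lemma 8 gives (P1), with $\nu_p$ the translate of $\nu$ by $o$. It also gives (P2), because $a=u+o$ and $|(j-o)-u|=|j-a|$. The number of exceptional pairs is at most
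$$\sum_I m\cdot O(\mu_ID/B^2)=O(ED/B^2).$$

Apply Lemma 7 with a constant multiple of $E$. The search makes $O(D)$ probes and $O(D)$ word-oracle calls in total. This proves (5).

**Solving the recursion.** Let $Q_k$ be the query complexity after $k$ recursive steps, with $Q_0(n)=n$. Then $Q_1(n)=(\log n)^{O(1)}$. Since $D\log m=O(\log n)$ and $\log^{(k)}m=O(\log^{(k+1)}n)$, induction using (5) gives
$$Q_k(n)=O\big(\log n\cdot(\log^{(k)}n)^{O(1)}\big)$$
for each fixed $k\ge1$. Taking $k=r+1$ proves the theorem. ∎

After the first recursive step, all components have size $L^{O(1)}$ and are computable in time $L^{O(1)}$. So the locator runs in polylogarithmic time, and each symbol of its string is computable in polylogarithmic time.

Theorem 4 is optimal up to the factor $\log^{(r)}n$. Given a $(Q,C)$-locator with $C\ge1$, shift its string right by a uniform integer $0\le t<n/(4C)$. For uniform $j$, the algorithm outputs $j+t$ with probability at least $1/3$. Fixing the best $j$ and coins gives a decision tree with at least $n/(12C)$ distinct outputs. Hence $Q\log|\Gamma|\ge\log(n/(12C))$.

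## 6. The compilers

**Proof of Theorem 1.** Let $z_0,\dots,z_{n-1}$ be the Hamming codeword. Form
$$X=\mathrm{Enc}(z_0)\cdots\mathrm{Enc}(z_{n-1})$$
using (F2) with parameter $\varepsilon/3$. Let $\Gamma$ be the alphabet of Theorem 4. Choose a constant $h$ so large that
$$g=h^2-\lceil\log|\Gamma|\rceil\quad\text{and}\quad f=h^2+2h+2$$
satisfy $f\le(1+\varepsilon/3)g$.

Pad $X$ with zeros and split it into $N=\lceil nb'/g\rceil$ chunks of $g$ bits. Attach to chunk $a$ the symbol $S_a$ of a length-$N$ locator, giving $h^2$ bits. Write these as a *frame*: first $1^{h+1}0$, then the $h^2$ bits with a zero after every $h$ of them. The new codeword is the concatenation of the frames. Its length is $Nf\le(1+\varepsilon)nb+O(1)$. The marker $1^{h+1}$ occurs only at the starts of frames.

From the received word, extended by zeros, define a virtual string of $N$ symbols. To obtain symbol $p$, find the first marker starting in $[pf,(p+1)f)$ and parse the $f$ bits from there as a frame. Use a default symbol if this fails. Each virtual symbol costs $O(1)$ bit queries.

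Suppose the binary alignment has cost $E$. All but $2E$ frames $a$ satisfy $e([(a-1)f,(a+1)f))=0$. Such a frame survives together with the preceding $f$ bits, so it is parsed as virtual symbol $\lfloor\psi(af)/f\rfloor$. The starts of these frames are at least $f$ apart, so their virtual positions are strictly increasing. This gives an alignment of cost at most $4E$ between the sequence of pairs $(S_a,\text{chunk }a)$ and the virtual string.

Expanding chunks into bits gives an alignment of $X$ with the virtual data of cost at most $4gE$. The locator finds the images of all but $O(E)$ bits of $X$. Apply Lemma 5 with error $\delta/4$. For all but $O(E/b')$ indices $i$, we can read $z_i$ with probability at least $1-\delta/4$, using
$$O\big((\log N\cdot\log^{(r)}N+b)\log(2/\delta)\big)$$
queries. Since $N=O(nb)$, this is the claimed cost per Hamming query.

At error fraction $\eta\delta$ we have $E\le2\eta\delta Nf=O(\eta\delta nb')$. For small enough $\eta$, at most $\delta n/2$ indices are therefore exceptional.

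Run the Hamming decoder, answering each new query by an independent read and reusing earlier answers. Replace any answer outside $\Sigma$ by a fixed symbol of $\Sigma$. This is equivalent to running the decoder on a word whose coordinates were sampled independently in advance. By the Chernoff bound, that word has more than $\delta n/2$ errors at nonexceptional indices with probability at most $\exp(-\delta n/12)$. Otherwise it is within the Hamming decoding radius. This proves the LDC statement.

For an LCC, each new codeword bit is either fixed or a known bit of a single $\mathrm{Enc}(z_i)$. In the latter case, run the Hamming corrector once to obtain $z_i$ and re-encode it. ∎

**Proof of Theorem 2.** Let both kinds of probe return the index written at position $p$, and let $\nu_p$ be the point mass at that index. Then (P1) and (P2) hold with no exceptional pairs. By Lemma 7, all but $O(E)$ symbols can be located with $O(\log n/\log\log n)$ queries. Reduce the error probability to $\delta/4$ by repetition, read the located symbol, and finish as above. ∎

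## 7. Proof of Theorem 3

**A deletion distribution.** Let $\Lambda=\lceil\log N\rceil$, $\beta=\eta/(4(\Lambda+1))$ and $N'=\lceil(1-\eta)N\rceil$. For each $0\le k\le\Lambda$ and each multiple $x\in[N]$ of $2^k$, choose $Z_{k,x}$ independently and uniformly from $\{0,\dots,\lfloor\beta2^k\rfloor\}$. For $-1\le p<N'$, put
$$\phi(p)=p+\sum_{k}\ \sum_{0\le x\le p,\ 2^k\mid x}Z_{k,x}.$$
The sum of all the variables is at most $(\Lambda+1)\beta2^\Lambda\le\eta N/2$. So $\phi$ maps $[N']$ strictly increasingly into $[N]$. The received word $(\mathcal E(y)_{\phi(p)})_{p\in[N']}$ results from at most $\eta N$ deletions.

For $p<p'$, let $k\le\Lambda$ be largest such that $(p,p']$ contains a multiple of $2^k$. Then $p'-p\le2^{k+1}$, so
$$\phi(p')-\phi(p)\le2^{k+1}\big(1+(\Lambda+1)\beta\big)\le2^{k+2}.$$
This increment contains an independent summand that is uniform on more than $\beta2^k$ values. Hence it equals any given $d\ge1$ with probability at most $4/(\beta d)$. Increments over disjoint intervals are independent.

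For a tuple $\mathbf a$ of $Q$ distinct elements of $[N]$, let $d_1,\dots,d_Q$ be its successive gaps after sorting, starting from $-1$. Put $\omega(\mathbf a)=\prod_t4/(\beta d_t)$. For all distinct $p_1,\dots,p_Q$, we obtain
$$\Pr[\phi(p_t)=a_t\text{ for all }t]\le\omega(\mathbf a).\tag{6}$$
Moreover,
$$K:=\sum_{\mathbf a}\omega(\mathbf a)\le Q!\,\big(4(1+\ln N)/\beta\big)^Q.\tag{7}$$

**What the queries reveal.** We may assume that the simulator makes exactly $Q\le q\log n$ distinct queries. Then (7) gives $\log K=O(Q\log\log n)$.

Choose $y$ uniformly and $\phi$ as above. Fix the simulator's coins so that its expected fraction of correct guesses is still at least $3/4$. Let $\mathbf a$ be the tuple of original positions it queries.

For a tuple $\mathbf a$ and a word $y$, let $H(\mathbf a,y)$ be the set of $y'$ whose encoding agrees with $\mathcal E(y)$ on $\mathbf a$. Conditioned on the requested indices, on $\phi$ and on the answers, $y$ is uniform on this set.

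Put $h=Q\log(N|\Gamma|)+7$. There are at most $(N|\Gamma|)^Q$ possible sets $H$. So the probability that $y$ belongs to any such set of size below $2^{n-h}$ is less than $0.01$.

If $|H(\mathbf a,y)|\ge2^{n-h}$, let $J(\mathbf a,y)$ be the set of coordinates that take one value on more than 60% of $H(\mathbf a,y)$. Otherwise let $J(\mathbf a,y)$ be empty. Each coordinate in $J$ has entropy below $1-1/35$, so subadditivity of entropy gives $|J|\le35h$.

Let $\mathcal A$ be the event that at least $q/10$ of the requested indices lie in $J(\mathbf a,y)$. The expected fraction of correct guesses is at most $0.01+0.6+0.1+\Pr[\mathcal A]$. Hence $\Pr[\mathcal A]\ge0.04$.

**Counting.** Given $y$, the requested indices and a proposed value of $\mathbf a$, all answers are determined, and so are all the adaptive queries. By (6), that value of $\mathbf a$ has conditional probability at most $\omega(\mathbf a)$.

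For fixed $\mathbf a$ and $y$, uniform indices land in $J(\mathbf a,y)$ at least $q/10$ times with probability at most $2^q(35h/n)^{q/10}$. Summing over $\mathbf a$ gives
$$0.04\le K\,2^q(35h/n)^{q/10}.$$
Since $h=(\log n)^{O(1)}$, this forces $\log K=\Omega(q\log n)$. Therefore $Q=\Omega(q\log n/\log\log n)$. ∎
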